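# Universal wavelet bases on Lipschitz and fractal domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every bounded Lipschitz domain, and more generally on every bounded open set with interior and exterior corkscrew balls, we construct one system of $C^\infty$ wavelets that characterizes all Besov and Triebel–Lizorkin spaces. No boundary conditions are imposed and no smoothness value is excluded. We also construct an orthonormal version and compactly supported versions. The latter solve Triebel's wavelet basis problem on these domains, including the exceptional values. The proof builds a moment-preserving folding for rough boundaries, analogous to the adjoint of the reflection of Lu and Yao, and uses it to smooth the Haar system.

## 1. The problem and the results

Let $A^s_{pq}$ denote $B^s_{pq}$ or $F^s_{pq}$, where $s\in\mathbb R$ and $0<p,q\le\infty$, with $p<\infty$ for $F$. For a bounded open set $\Omega\subset\mathbb R^n$, the space $A^s_{pq}(\Omega)$ consists of the restrictions of elements of $A^s_{pq}(\mathbb R^n)$, with the quotient quasi-norm. Put
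$$\sigma=\frac n{\min(1,p)}-n\ \text{ for }B,\qquad \sigma=\frac n{\min(1,p,q)}-n\ \text{ for }F.$$
On $\mathbb R^n$, Meyer's wavelets characterize all these spaces at once. Finding wavelet bases for $A^s_{pq}(\Omega)$ is a central problem of Triebel's monograph [T08].

### Previous results

- Ciesielski–Figiel [CF], Cohen–Daubechies–Vial [CDV] and Dahmen–Schneider [DS] constructed bases on smooth manifolds with boundary, on intervals (hence cubes), and on smoothly patched manifolds. Cohen–Dahmen–DeVore [CDD] constructed multiresolutions on a class of bounded domains. Each system covers a bounded range of smoothness.
- On rough domains, Triebel [T08] obtained bases for spaces without boundary values. For spaces with boundary values he obtained frames on $C^\infty$ domains when $s-1/p\notin\mathbb N_0$. He obtained bases on cellular domains when $s-k/p\notin\mathbb N_0$ for $k=1,\dots,n$.
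- Scharf [Sc] records the remaining problem. He treats the exceptional values on the cube after replacing the spaces by smaller "reinforced" spaces.
- The orthonormal wavelets of Auscher–Hytönen [AH] exist on very rough sets, but have Hölder regularity below one. Bownik–Dziedziul–Kamont [BDK] reach infinite order with frames on manifolds without boundary.
- Extension operators valid for all $s,p,q$ are known on Lipschitz domains (Rychkov [Ry]) and, by reflection, on smooth domains (Lu–Yao [LY]). On rougher domains there are operators for bounded parameter ranges [T08] and for all $W^{k,p}$ with $k\ge0$ (Rogers [Ro]).

### Definitions

We use two conditions, with some fixed $c\in(0,1)$.

- **(I)** Every ball $B(x,r)$ with $x\in\overline\Omega$ and $r\le1$ contains a ball of radius $cr$ lying in $\Omega$.
- **(E)** Every ball $B(x,r)$ with $x\in\partial\Omega$ and $r\le1$ contains a ball of radius $cr$ lying in $\mathbb R^n\setminus\overline\Omega$.

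Both hold for bounded Lipschitz and NTA domains, including the Koch snowflake.

Write $\omega_{j,x}(y)=1+2^j|y-x|$. Consider a family of functions $g\in C^\infty(\mathbb R^n)$, each with a level $j\in\mathbb N_0$ and a centre $x$. We call them *bumps at* $(j,x)$ if, uniformly in the family,
$$|\partial^\alpha g|\le C_{\alpha,M}\,2^{j|\alpha|}\,\omega_{j,x}^{-M}\qquad\text{for all }\alpha,M.$$

Our index set is $\Lambda=\bigsqcup_{j\ge0}\Lambda_j$. Each $\lambda\in\Lambda_j$ has a centre $x_\lambda\in\Omega$, and distinct centres of level $j$ are at distance $\gtrsim2^{-j}$. A system $(g_\lambda)$ is *localized* if the functions $2^{-jn/2}g_\lambda$ are bumps at $(j,x_\lambda)$.

Let $Q_\lambda$ be the dyadic cube of side $2^{-j}$ containing $x_\lambda$. The usual sequence space $a^s_{pq}$ is defined by taking the quasi-norm of
$$\Big(2^{j(s+n/2)}\sum_{\lambda\in\Lambda_j}|c_\lambda|1_{Q_\lambda}\Big)_{j\ge0}$$
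in $\ell^q(L^p)$ for $B$, and in $L^p(\ell^q)$ for $F$.

### New results

**Theorem 1 (universal basis).** Assume (I) and (E). There are biorthogonal localized systems $(\psi_\lambda)$ and $(\tilde\psi_\lambda)$, with $\tilde\psi_\lambda=0$ outside $\Omega$, such that for **every** $A^s_{pq}$ the map
$$f\mapsto(\langle f,\tilde\psi_\lambda\rangle)_\lambda$$
is an isomorphism of $A^s_{pq}(\Omega)$ onto $a^s_{pq}$. Its inverse is $c\mapsto\sum c_\lambda\psi_\lambda|_\Omega$. Moreover, $f\mapsto\sum\langle f,\tilde\psi_\lambda\rangle\psi_\lambda$ is a bounded extension operator $A^s_{pq}(\Omega)\to A^s_{pq}(\mathbb R^n)$.

In particular, $(\psi_\lambda|_\Omega)$ is an unconditional basis whenever $p,q<\infty$.

**Theorem 2 (orthonormal basis).** Assume only (I). There is a localized system $(\psi_\lambda)$ whose restrictions form an orthonormal basis of $L^2(\Omega)$, and for which the isomorphism and extension statements of Theorem 1 hold for all $s>\sigma$, with coefficients $\int_\Omega f\psi_\lambda$.

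**Theorem 3 (compact supports).** Let $u\in\mathbb N$ and finitely many spaces $A^s_{pq}$ be given. Assume either

(a) conditions (I) and (E), or

(b) condition (I), and $s>\sigma$ for each given space.

Then there are $\tau>0$ and a localized system $(\Phi_\lambda)$ with $\operatorname{supp}\Phi_\lambda\subset B(x_\lambda,\tau2^{-j})$ such that $c\mapsto\sum c_\lambda\Phi_\lambda|_\Omega$ is an isomorphism $a^s_{pq}\to A^s_{pq}(\Omega)$ for each given space. In case (b) we can also require, for all $\lambda\in\Lambda_j$,
$$\Big|\int_\Omega\varphi\,\Phi_\lambda\Big|\le C2^{-j(u+n/2)}\|\varphi\|_{C^u(\mathbb R^n)}.\tag{1}$$

Thus Theorem 3(b) gives the support, derivative and oscillation conditions that Triebel asks of a wavelet basis. It does so for the unmodified spaces, on every bounded Lipschitz domain, with no exceptional values. We do not claim compact support for the dual functionals.

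To my knowledge, Theorems 1 and 2 are new even for an interval, and the universal extension statement is new beyond Lipschitz domains.

### Method

Lu and Yao [LY], extending Seeley [Se], reflect by $Ef(x)=\sum_i a_if(-b_ix)$ for $x<0$, with lacunary $b_i$ and
$$\sum_i a_i(-b_i)^k=1\qquad\text{for all }k\in\mathbb Z.$$
(A continuous form of this condition appears in Hamilton [Ha].) The adjoint is
$$E^*g(y)=g(y)+\sum_i \frac{a_i}{b_i}\,g(-y/b_i),\qquad y>0.$$
The identities with $k<0$ make $E^*g$ vanish to infinite order at $0$. Those with $k\ge0$ give it the same moments as $g$. So a lacunary sum of dilates folds a Schwartz function onto one side of the boundary, preserving smoothness and all moments.

We build an analogous folding for rough boundaries, by a Borel-type recursion, and use it twice. Folding into $\Omega$ gives an approximate identity of infinite order in both directions. With it we perturb the operator that multiplies Haar functions of level $j$ by $j$, and the spectral subspaces of the perturbed operator are our wavelet spaces. Folding into the exterior then supplies the vanishing moments needed for negative $s$.

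**Conventions.** An estimate containing $M$ holds for every $M$, with a constant depending on $M$. Constants do not depend on levels or centres. Unmarked norms are $L^2(\Omega)$ norms or operator norms on that space.

We prove Theorem 1 (the *biorthogonal case*) and Theorem 2 (the *orthogonal case*) together. In the biorthogonal case, a *dual bump* is a bump vanishing outside $\Omega$. By (E), it vanishes to infinite order on $\partial\Omega$. In the orthogonal case, every bump is a dual bump.

## 2. Folding and an approximate identity

**Lemma 4 (folding).** Let $G$ be open. Suppose every ball $B(x,r)$ with $x\in\Gamma$ and $r\le1$ contains a ball of radius $cr$ lying in $G$. Let $C_0,C_1,\dots>0$ be given.

Then there are numbers $1\le b_0<b_1<\cdots\to\infty$ and, for $j\ge0$ and $x\in\Gamma$, linear maps $\mathcal F_{j,x}$ from sequences $\mu=(\mu_\alpha)_{\alpha\in\mathbb N_0^n}$ to $C_c^\infty(G)$ with these properties. Each map involves only finitely many $\mu_\alpha$, and:

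1. $2^{jn}\int(2^j(y-x))^\alpha\,\mathcal F_{j,x}\mu(y)\,dy=\mu_\alpha$ whenever $b_{|\alpha|}\le2^j$.
2. The functions $\mathcal F_{j,x}\mu$ with $|\mu_\alpha|\le C_{|\alpha|}$ for all $\alpha$ are bumps at $(j,x)$.

*Proof.* Fix real $\theta_\alpha\in C_c^\infty(B(0,1))$ with $\int w^\beta\theta_\alpha=\delta_{\alpha\beta}$ for $|\beta|\le|\alpha|$. Use the coordinate $w=2^j(y-x)$. If $b_d\le2^j$, the rescaled set $G$ contains a ball $B(z_d,cb_d)\subset B(0,b_d)$. Define recursively
$$t_d(w)=\sum_{|\alpha|=d}\frac{a_\alpha}{(cb_d)^{n+d}}\,\theta_\alpha\Big(\frac{w-z_d}{cb_d}\Big),\qquad a_\alpha=\mu_\alpha-\int w^\alpha(t_0+\dots+t_{d-1}).$$
The moments of $t_d$ of order below $d$ vanish, and those of order $d$ are the $a_\alpha$. Hence $\mathcal F_{j,x}\mu=\sum_{b_d\le2^j}t_d$ satisfies property 1.

We choose the $b_d$ as in Borel's lemma. For $\mu$ as in property 2, the $a_\alpha$ with $|\alpha|=d$ are bounded in terms of $n,c,C_0,\dots,C_d,b_0,\dots,b_{d-1}$. Therefore
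$$(1+|w|)^d|\partial^\gamma t_d(w)|\le K_d\,b_d^{-n}\qquad(|\gamma|\le d),$$
with $K_d$ independent of $b_d$, $j$, $x$ and $\mu$. Choose $b_d\ge2b_{d-1}$ so large that the right side is at most $2^{-d}$. Summing over $d$ gives property 2. ∎

Call operators $K_jf(x)=\int_\Omega K_j(x,y)f(y)\,dy$ an *admissible family* if their kernels are smooth on $\mathbb R^{2n}$ and
$$|\partial^\alpha_{x,y}K_j(x,y)|\lesssim2^{j(n+|\alpha|)}\omega_{j,x}(y)^{-M}.$$
In the biorthogonal case we also require $K_j(x,y)=0$ for $y\notin\Omega$. Admissible families are uniformly bounded by Schur's test.

**Lemma 5.** There is a real admissible family $(S_k)$, self-adjoint in the orthogonal case, with the following property. For bumps $g$ and dual bumps $\tilde g$ at $(j,x)$, and for $k\ge j$,
$$|(I-S_k)g|+|(I-S_k^*)\tilde g|\lesssim2^{-M(k-j)}\omega_{j,x}^{-M}\quad\text{on }\Omega.\tag{2}$$

*Proof.* Take a real $\eta\in C_c^\infty$ with $\sum_{i\in\mathbb Z^n}\eta(\cdot-i)=1$ and support of diameter at most $\rho$, where $\rho\ge1$. For each $i$ such that the support of $\eta(2^k\cdot-i)$ meets $\Omega$, choose a point $x_{ki}$ in the intersection. Apply Lemma 4 with $G=\Gamma=\Omega$ and $C_d=d!\rho^d$. Summing over these $i$, set
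$$T_k(x,y)=2^{kn}\sum_i\eta(2^kx-i)\,\mathcal F_{k,x_{ki}}\Big[\big((2^k(x-x_{ki}))^\alpha\big)_\alpha\Big](y).$$
All derivatives of $v^\alpha$ are bounded by $C_{|\alpha|}$ for $|v|\le\rho$, so $(T_k)$ is admissible. If $2^k\ge b_d$, then $T_k$ reproduces polynomials of degree at most $d$ on $\Omega$.

Let $p_y$ be the Taylor polynomial of $g$ at $y\in\Omega$ of degree below $M$. Then
$$|g(v)-p_y(v)|\lesssim(2^j|v-y|)^M\,\omega_{j,y}(v)^M\,\omega_{j,x}(y)^{-M}.$$
Integrating against $T_k(y,v)$ gives the bound in (2) for $(I-T_k)g$ when $2^k\ge b_M$. For the finitely many remaining $k$, the size estimate for $T_k$ gives the same bound.

In the orthogonal case put $\chi_k=1$. In the biorthogonal case choose $\chi_k\in C_c^\infty(\Omega)$ with $|\partial^\alpha\chi_k|\lesssim2^{k|\alpha|}$, equal to $1$ at distance at least $2^{-k}$ from $\mathbb R^n\setminus\Omega$. Taylor's formula at a nearest boundary point gives the bound in (2) for $(1-\chi_k)\tilde g$.

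Define $S_k=T_k+T_k^*\chi_k-T_k^*\chi_kT_k$. This family is admissible, and
$$I-S_k=(I-T_k^*\chi_k)(I-T_k),\qquad I-S_k^*=(I-T_k^*)\big[(1-\chi_k)+\chi_k(I-T_k)\big].$$
For $k\ge j$, the left factors preserve pointwise bounds by $\omega_{j,x}^{-M}$ up to constants. This proves (2). ∎

By (2) and the density of $C_c^\infty(\Omega)$, both $S_k$ and $S_k^*$ tend strongly to $I$. Put $S_k=0$ for $k<0$ and $\Delta_k=S_k-S_{k-1}$, so that $I=\sum_{k\ge0}\Delta_k$ strongly.

Apply (2) to the columns and rows of an admissible kernel. Schur's test gives
$$\|(I-S_k)K_j\|+\|K_j(I-S_k)\|\lesssim2^{-M(k-j)}\qquad(k\ge j).\tag{3}$$

## 3. Smoothing the Haar level operator

By (I), $\Omega$ with Lebesgue measure is a space of homogeneous type. Christ's theorem [Ch, Theorem 11] gives nested partitions of $\Omega$, up to null sets, into open cells. Repeating generations if necessary, we index them as $\mathcal Q_j$, $j\ge0$, so that the following holds. Each $Q\in\mathcal Q_j$ has diameter $\lesssim2^{-j}$, contains $\Omega\cap B(z_Q,c_12^{-j})$ for some $z_Q\in Q$, and satisfies
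$$|\{x\in Q:\operatorname{dist}(x,\Omega\setminus Q)\le t2^{-j}\}|\lesssim t^{\eta_0}|Q|\qquad(0<t\le1)\tag{4}$$
for some $\eta_0>0$. In particular $|Q|\approx2^{-jn}$.

After decreasing $\eta_0$, we may replace $\Omega\setminus Q$ by $\mathbb R^n\setminus Q$ in (4). Indeed, by (I) there is $l$ such that every Euclidean dyadic cube of side at most $1$ has a descendant, $l$ generations down, whose triple misses $\partial\Omega$. So the descendants of generation $il$ whose triples meet $\partial\Omega$ fill at most the fraction $(1-2^{-nl})^i$ of the cube.

Let $H_j$ be the orthogonal projection onto functions constant on the cells of $\mathcal Q_j$. Put $H_{-1}=0$ and $D_j=H_j-H_{j-1}$.

Choose a real orthonormal Haar basis $(h_\lambda)_{\lambda\in\Lambda_j}$ of $\operatorname{Ran}D_j$. At level $0$ use normalized indicators, with centres $z_Q$. For $j\ge1$, a cell of $\mathcal Q_{j-1}$ with $t$ children supports $t-1$ Haar functions. Assign to them the centres of $t-1$ distinct children. This defines $\Lambda$, and $h_\lambda$ is supported in $B(x_\lambda,C2^{-j})$. Some $\Lambda_j$ may be empty, which is harmless.

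**Lemma 6.** There is $\varepsilon>0$ such that, for $k\ge j$,
$$\|(I-H_k)S_j\|+\|S_j(I-H_k)\|+\|(I-S_k)H_j\|+\|H_j(I-S_k)\|\lesssim2^{-\varepsilon(k-j)}.$$

*Proof.* The first two terms are $O(2^{j-k})$ by the mean value theorem and Schur's test.

For the other two, let $U$ be $S_k$ or $S_k^*$, and let $f=H_jf$. Set
$$f^*(x)=\operatorname*{ess\,sup}_{y\in\Omega}|f(y)|\,\omega_{j,x}(y)^{-n}.$$
The values of $f^*$ on any one cell are comparable. Also $(f^*)^2\lesssim\sum_Q|f(z_Q)|^2\omega_{j,z_Q}^{-2n}$, so $\|f^*\|\lesssim\|f\|$. The kernel bound gives $|(I-U)f|\lesssim f^*$.

Let $l=\lfloor(j+k)/2\rfloor$. Let $Z$ be the set of points within $2^{-l}$ of the complement of their cell in $\mathcal Q_j$. By (4), $\|1_Zf^*\|\lesssim2^{-\eta_0(l-j)/2}\|f\|$.

For $x\notin Z$, take a standard cutoff $g$ supported in $B(x,2^{-l})$ and equal to $1$ on the concentric half ball. It is a dual bump of level $l$, and $f=f(x)g+(1-g)f$. Apply (2) to the first term and kernel decay to the second. This gives $|(I-U)f(x)|\lesssim2^{l-k}f^*(x)$, and the lemma follows. ∎

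Let $J$ be a large integer. With $a=S_{j-J}$ and $b=S_{j+J}$, define $P_j$ by
$$I-P_j=(I-a)(I-bH_jb)(I-a).\tag{5}$$
Equivalently,
$$P_j=2a-a^2+(b-ab)H_j(b-ba).\tag{6}$$
By (6), the family $(P_j)$ is admissible, with constants depending on $J$. It is self-adjoint in the orthogonal case. Put $R_j=H_j-P_j$.

**Lemma 7.** If $J$ is large enough, then for every $\mathcal J\subset\mathbb N_0$ the series $\sum_{j\in\mathcal J}R_j$ and $\sum_{j\in\mathcal J}R_j^*$ converge strongly, and their sums have norm at most $1/20$.

*Proof.* Constants in this proof do not depend on $J$. By Lemma 6, the operators $bH_jb-H_j$, $a(I-H_j)$ and $(I-H_j)a$ have norm $O(2^{-\varepsilon J})$. So (5) gives $\|R_j\|\lesssim2^{-\varepsilon J}$.

If $k>j+J$, then $D_kR_j=-D_kP_j$, and every term of (6) begins with $a$ or $b$. If $k<j-J$, then $D_kR_j=D_k(I-P_j)$, and (5) begins with $I-a$. The same observations apply on the right. Lemma 6 therefore gives, for all $k$,
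$$\|D_kR_j\|+\|R_jD_k\|\lesssim2^{-\varepsilon(|k-j|-J)}.$$
We now have three bounds for $\|D_kR_jD_l\|$. Their geometric mean with weights $\frac35,\frac15,\frac15$ is
$$\|D_kR_jD_l\|\lesssim2^{-\varepsilon(J+|k-j|+|l-j|)/5}.$$
For fixed integers $v,w$, the operators $D_{j+v}R_jD_{j+w}$ act on mutually orthogonal subspaces and have mutually orthogonal ranges. Summing first over $j$ and then over $v,w$ bounds every finite sum of the $R_j$ by $C2^{-\varepsilon J/5}$. Both series converge absolutely on each Haar function, hence strongly. ∎

Fix such a $J$. Define the self-adjoint *level operator* $N$ and its perturbation $L$ by
$$N=\sum_k kD_k=\sum_{j\ge0}(I-H_j),\qquad R=\sum_{j\ge0}R_j,\qquad L=N+R=\sum_{j\ge0}(I-P_j).$$
The series for $N$ and $L$ converge on the domain of $N$.

The spectrum of $N$ lies in $\mathbb N_0$. If $\operatorname{dist}(z,\mathbb N_0)>\frac1{20}$, a Neumann series gives
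$$\|(z-L)^{-1}\|\le\big(\operatorname{dist}(z,\mathbb N_0)-\tfrac1{20}\big)^{-1}.$$
Consider the Riesz projections
$$\Pi_m=\frac1{2\pi i}\oint_{|z-m|=1/2}(z-L)^{-1}\,dz.$$
They are real, satisfy $\Pi_m\Pi_{m'}=0$ for $m\ne m'$, and are self-adjoint in the orthogonal case. The resolvent bound and the resolvent identity give
$$\|\Pi_m-D_m\|\le\tfrac19,\qquad\|(L-m)\Pi_m\|\le1.\tag{7}$$
In particular, $\operatorname{rank}\Pi_m=\#\Lambda_m$.

**Lemma 8.** The ranges of the $\Pi_m^*$ span a dense subspace of $L^2(\Omega)$.

*Proof.* If $h$ is a Haar function of level $k$, then
$$(z-L^*)^{-1}h=(z-k)^{-1}h+(z-k)^{-1}(z-L^*)^{-1}R^*h.$$
Integrate over $|z|=t+\frac12$ for a large integer $t$. On this circle the resolvent has norm $\lesssim(1+|\operatorname{Im}z|)^{-1}$. Hence $\sum_{m\le t}\Pi_m^*h=h+O(t^{-1}\log t)$. The Haar functions span a dense subspace. ∎

## 4. Localization of the spectral projections

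By (5), estimate (3) also holds with $P_k$ in place of $S_k$. Consequently, for $V\in\{S,P\}$,
$$\begin{aligned}
\|\Delta_kV_j\|+\|V_j\Delta_k\|&\lesssim2^{-M(k-j)}&&(k\ge j),\\
\|\Delta_k(I-V_j)\|+\|(I-V_j)\Delta_k\|&\lesssim2^{-M(j-k)}&&(k\le j),\\
\|\Delta_k\Delta_j\|&\lesssim2^{-M|k-j|}.
\end{aligned}\tag{8}$$
These estimates are invariant under taking adjoints. All arguments of this section therefore apply also to $L^*$ and $\Pi_m^*$.

The next lemma is a variant of Coifman's almost orthogonality argument [DJS].

**Lemma 9.** Suppose bounded operators $W_k$ satisfy $\|W_k\Delta_l\|\lesssim2^{-M|k-l|}$ for every $M$. Then, for every $M$,
$$\|W_kf\|\lesssim\sup_l2^{-M|k-l|}\|\Delta_lf\|.$$

*Proof.* Fix $M$, $f$ and $\delta>0$. Put
$$v_k=\delta+\sup_l2^{-M|k-l|}\|\Delta_lf\|,\qquad \kappa=\sup_{i,l}2^{(2M+2)|i-l|}\,\frac{\|\Delta_i\Delta_lf\|}{v_l}.$$
Then $v_l\le2^{M|i-l|}v_i$, and $\kappa<\infty$ by (8).

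For any bounded $W$, the number $\|W\Delta_i\Delta_lf\|$ is at most $\|W\Delta_i\|v_l$. It is also at most $\kappa\|W\|2^{-(2M+2)|i-l|}v_l$. Take the geometric mean, then sum over $l$ and $i$:
$$\|Wf\|\le3(\kappa\|W\|)^{1/2}\sum_i\|W\Delta_i\|^{1/2}v_i.$$
Applying this to all products $W=\Delta_a\Delta_b$ and using (8) gives $\kappa\le C\kappa^{1/2}$, with $C$ independent of $f$ and $\delta$. Hence $\kappa\le C^2$.

Now take $W=W_k$, whose norm is at most $\sum_l\|W_k\Delta_l\|\lesssim1$. We get $\|W_kf\|\lesssim v_k$. Let $\delta\to0$. ∎

The proof of the next proposition follows the mechanism of Wannier–Stark localization: a linearly growing diagonal term eventually dominates a bounded perturbation.

**Proposition 10 (localization in scale).** We have
$$\|\Delta_k\Pi_m\|+\|\Pi_m\Delta_k\|\lesssim2^{-M|k-m|}.$$

*Proof.* On the domain of $N$ we have $\Delta_k(L-k)=W_k:=\sum_jW_{kj}$, where
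$$W_{kj}=-\Delta_kP_j\quad(j<k),\qquad W_{kj}=\Delta_k(I-P_j)\quad(j\ge k).$$
By (8), $\|W_{kj}\|\lesssim2^{-M|j-k|}$.

We claim that also $\|W_{kj}\Delta_l\|\lesssim2^{-M|j-l|}$. This is immediate from (8) unless $l<j<k$ or $k\le j<l$. In those two cases $|k-l|\ge|j-l|$, and the claim follows from (8) and the identity
$$\Delta_kP_j\Delta_l+\Delta_k(I-P_j)\Delta_l=\Delta_k\Delta_l.$$
Taking the geometric mean of the two bounds and summing over $j$ shows that $(W_k)$ satisfies the hypothesis of Lemma 9.

Put $u_k=\|\Delta_k\Pi_m\|$. We have
$$(k-m)\Delta_k\Pi_m=\Delta_k\Pi_m\,(L-m)\Pi_m-W_k\Pi_m.$$
By (7) and Lemma 9,
$$|k-m|\,u_k\le C_M\sup_l2^{-M|k-l|}u_l.$$

For $\Theta\ge1$ let $\gamma_k=\min(2^{M|k-m|},\Theta)$ and $Y=\sup_k\gamma_ku_k<\infty$. Since $\gamma_k\le2^{M|k-l|}\gamma_l$, we get $|k-m|\gamma_ku_k\le C_MY$.

Thus $\gamma_ku_k\le Y/2$ when $|k-m|\ge2C_M$. For the other $k$ we have $\gamma_ku_k\le C2^{2MC_M}$. Hence $Y\le C2^{2MC_M}$, uniformly in $m$ and $\Theta$. Let $\Theta\to\infty$. The second term is handled by taking adjoints. ∎

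Insert $I=\sum_k\Delta_k$ and split the sum at $k=(j+m)/2$. Proposition 10 and (8) give, for $V\in\{S,P\}$,
$$\begin{aligned}
\|V_j\Pi_m\|+\|\Pi_mV_j\|&\lesssim2^{-M(m-j)}&&(j\le m),\\
\|(I-V_j)\Pi_m\|+\|\Pi_m(I-V_j)\|&\lesssim2^{-M(j-m)}&&(j\ge m).
\end{aligned}\tag{9}$$

For spatial decay we use commutators, as in Jaffard [J]. Write $\operatorname{ad}_XT=XT-TX$. For bounded $X$ and $T$,
$$\operatorname{ad}_X(z-T)^{-1}=(z-T)^{-1}(\operatorname{ad}_XT)(z-T)^{-1}.\tag{10}$$
By the Leibniz rule, bounds for $(z-T)^{-1}$ and for $\operatorname{ad}_X^iT$, $1\le i\le k$, give a bound for $\operatorname{ad}_X^k(z-T)^{-1}$.

**Proposition 11 (localization in space).** For $\lambda\in\Lambda_m$,
$$\|\omega_{m,x_\lambda}^M\Pi_mh_\lambda\|+\|\omega_{m,x_\lambda}^M\Pi_m^*h_\lambda\|\lesssim1.$$

*Proof.* For an integer $r\ge1$, consider the bounded operator
$$L'=(m-r)_+I+\sum_{j\ge0,\ |j-m|\le r}(I-P_j).$$
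By Lemma 7, it is within $1/20$ of the operator obtained by clipping the eigenvalues of $N$ to $[(m-r)_+,m+r+1]$. The spectral projection of that operator at $m$ is $D_m$. So the Riesz projection $\Pi'$ of $L'$ for the circle $|z-m|=\frac12$ satisfies $\|\Pi'-D_m\|\le\frac19$.

We first show that $\Pi'$ is very close to $\Pi_m$. Since
$$L-L'=-\sum_{j<m-r}P_j+\sum_{j>m+r}(I-P_j),$$
estimate (9) gives $\|(L-L')\Pi_m\|\lesssim2^{-Mr}$. Integrating the identity
$$\big[(z-L')^{-1}-(z-L)^{-1}\big]\Pi_m=(z-L')^{-1}(L'-L)\Pi_m(z-L)^{-1}$$
gives $\|\Pi'\Pi_m-\Pi_m\|\lesssim2^{-Mr}$. The adjoint argument bounds $\Pi_m\Pi'-\Pi_m$ in the same way. The difference $Z=\Pi'-\Pi_m$ has norm at most $\frac29$ and satisfies
$$Z=Z^2+(\Pi'\Pi_m-\Pi_m)+(\Pi_m\Pi'-\Pi_m).$$
Therefore $\|\Pi'-\Pi_m\|\lesssim2^{-Mr}$.

Next let $X$ be multiplication by one coordinate of $2^{m-r}(x-x_\lambda)$. For $k\ge1$, Schur's test gives $\|\operatorname{ad}_X^kP_j\|\le C_k2^{k(m-r-j)}$. Summing over $j$ bounds $\operatorname{ad}_X^kL'$ uniformly in $m$ and $r$. By (10), the same is true of $\operatorname{ad}_X^k\Pi'$. Since $\|X^ih_\lambda\|\le C_i$, it follows that $\|X^k\Pi'h_\lambda\|\le C_k'$.

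Combining the two estimates, for every $r\ge1$,
$$\|\Pi_mh_\lambda\|_{L^2(\Omega\cap\{2^m|x-x_\lambda|>4^r\})}\lesssim2^{-Mr}.$$
Summation over annuli proves the first bound. The adjoint argument proves the second. ∎

## 5. The wavelets

Fix $m$, and let $G_{\mu\lambda}=\langle\Pi_mh_\lambda,h_\mu\rangle$ for $\lambda,\mu\in\Lambda_m$. By (7) and Proposition 11,
$$\|G-I\|_{\ell^2\to\ell^2}\le\tfrac19,\qquad|G_{\mu\lambda}|\lesssim\omega_{m,x_\lambda}(x_\mu)^{-M}.$$
The real matrix
$$G^{-1/2}=\frac1{2\pi i}\oint_{|z-1|=1/2}z^{-1/2}(z-G)^{-1}dz$$
has the same off-diagonal decay. To see this, apply (10) with $X$ the diagonal matrix formed from one coordinate of $2^mx_\lambda$.

Define, on $\Omega$,
$$\psi_\lambda=\sum_{\mu\in\Lambda_m}(G^{-1/2})_{\mu\lambda}\Pi_mh_\mu,\qquad \tilde\psi_\lambda=\sum_{\mu\in\Lambda_m}(G^{-1/2})_{\lambda\mu}\Pi_m^*h_\mu.$$
These systems are biorthogonal within each level by construction, and across levels because $\Pi_m\Pi_{m'}=0$. By counting dimensions, the functions of level $m$ span $\operatorname{Ran}\Pi_m$ and $\operatorname{Ran}\Pi_m^*$, respectively. They inherit the weighted bounds of Proposition 11.

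By Lemma 8, an $L^2$ function orthogonal to every $\tilde\psi_\lambda$ is zero. In the orthogonal case $\psi_\lambda=\tilde\psi_\lambda$, so we have an orthonormal basis.

**Cancellation.** If $g$ is a bump and $\tilde g$ is a dual bump, both of level $j\le m$, then for $\lambda\in\Lambda_m$,
$$\Big|\int_\Omega g\,\tilde\psi_\lambda\Big|+\Big|\int_\Omega\tilde g\,\psi_\lambda\Big|\lesssim2^{-jn/2}\,2^{-M(m-j)}.\tag{11}$$
Indeed, the first integral is $O(\|\Pi_mg\|)$. With $k=\lfloor(j+m)/2\rfloor$, write $\Pi_mg=\Pi_mS_kg+\Pi_m(I-S_k)g$ and apply (9) and (2). The second integral is treated with adjoints.

**Lemma 12 (smoothness).** Both systems extend to localized systems on $\mathbb R^n$. In the biorthogonal case the extensions of the $\tilde\psi_\lambda$ vanish outside $\Omega$.

*Proof.* Let $\lambda\in\Lambda_m$, $\varphi=2^{-mn/2}\psi_\lambda$ and $\omega=\omega_{m,x_\lambda}$. On $\Omega$,
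$$\varphi=S_m\varphi+\sum_{k>m}F_k,\qquad F_k=\Delta_k\varphi.$$
The kernels define each term as a smooth function on $\mathbb R^n$. By Cauchy–Schwarz and the weighted bound for $\varphi$, the function $S_m\varphi$ is a bump at $(m,x_\lambda)$.

Put $t=2^{m-k}$. Cauchy–Schwarz and Proposition 10 give, respectively,
$$|\partial^\alpha F_k|\lesssim2^{k|\alpha|}t^{-n/2}\omega^{-M}\ \text{ on }\mathbb R^n,\qquad\|F_k\|_{L^2(\Omega)}\lesssim2^{-mn/2}t^M.$$

Let $\rho=t2^{-k}=t^22^{-m}$ and $x\in\overline\Omega$. Let $p$ be the Taylor polynomial of $F_k$ at $x$ of degree below $d$. On $B(x,\rho)$,
$$\rho^{|\alpha|}|\partial^\alpha(F_k-p)|\lesssim t^{d-n/2}\qquad(|\alpha|\le d).$$
By (I), $B(x,\rho)\cap\Omega$ contains a ball $B'$ of radius $c\rho$. Equivalence of norms on polynomials gives
$$\sup_{B(x,\rho)}\rho^{|\alpha|}|\partial^\alpha p|\lesssim\rho^{-n/2}\|p\|_{L^2(B')}\lesssim t^{M-n}+t^{d-n/2}.$$
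Since $d$ and $M$ are arbitrary, $\rho^{|\alpha|}|\partial^\alpha F_k|\lesssim t^M$ on the $\rho$-neighbourhood of $\overline\Omega$.

Take a cutoff $\zeta_k$ supported in this neighbourhood, equal to $1$ on $\overline\Omega$, with $|\partial^\alpha\zeta_k|\lesssim\rho^{-|\alpha|}$. The geometric mean of our two pointwise bounds yields
$$|\partial^\alpha(\zeta_kF_k)|\lesssim2^{m|\alpha|}t^M\omega^{-M}.$$
So $S_m\varphi+\sum_{k>m}\zeta_kF_k$ is a bump extending $\varphi$.

For $\tilde\psi_\lambda$ use $S_k^*$. In the biorthogonal case every term then vanishes outside $\Omega$. ∎

**Lemma 13 (exterior folding).** In the biorthogonal case, the localized extensions $\psi_\lambda$ can be chosen with the following property. For each $u$, their moments over $\mathbb R^n$ of order below $u$ vanish at all sufficiently high levels.

*Proof.* Let $\varphi=2^{-mn/2}\psi_\lambda$ be extended as in Lemma 12. Let $x'$ be a boundary point nearest to $x_\lambda$. Put $\delta=|x'-x_\lambda|$ and $D=1+2^m\delta$. We claim that
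$$\mu_\alpha:=2^{mn}\int_{\mathbb R^n}(2^m(y-x'))^\alpha\varphi(y)\,dy\quad\text{satisfies}\quad|\mu_\alpha|\le C_{\alpha,M}D^{-M}.$$

By the binomial formula it suffices to prove this with $x_\lambda$ in place of $x'$. We may assume $2^m\delta>1$. Let $j\ge0$ be least with $2^{-j}\le\delta$. Then $j\le m$, and $2^{m-j}\approx D$ because $\Omega$ is bounded.

Fix $\theta\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,\frac12)$, and split the integral using $\theta(2^j(y-x_\lambda))$. The inner part is $O(D^{-M})$ by (11), since $(2^j(y-x_\lambda))^\alpha\theta(2^j(y-x_\lambda))$ is a dual bump of level $j$. The outer part is $O(D^{-M})$ by the decay of $\varphi$. This proves the claim.

Put $C_d=1+\max_{|\alpha|\le d,\,M\le d}C_{\alpha,M}$. For each $M$ there is then a constant $C_M'$ with $|\mu_\alpha|\le C'_MD^{-M}C_{|\alpha|}$ for all $\alpha$.

Apply Lemma 4 with $G=\mathbb R^n\setminus\overline\Omega$ and $\Gamma=\partial\Omega$, and set $e=\mathcal F_{m,x'}\mu$. By linearity, the functions $D^Me$ are bumps at $(m,x')$ for each $M$. Since $\omega_{m,x_\lambda}\le D\,\omega_{m,x'}$, the functions $e$ are bumps at $(m,x_\lambda)$.

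Replace $\varphi$ by $\varphi-e$. This changes nothing on $\Omega$, and it removes all moments of order at most $d$ once $2^m\ge b_d$. ∎

## 6. Proofs of the theorems

We use three standard facts.

**Meyer wavelets** [T06, §3.1]. The inhomogeneous Meyer basis $(w_\nu)$ of $L^2(\mathbb R^n)$ consists of $L^2$-normalized bumps. Above the lowest level all their moments vanish. For all parameters, $F\mapsto(\langle F,w_\nu\rangle)$ is an isomorphism of $A^s_{pq}(\mathbb R^n)$ onto the corresponding sequence space, and the expansion converges in $\mathcal S'$. For $s>\sigma$ it also converges in $L^1_{\rm loc}$.

**Almost diagonal matrices** ([FJ, Theorem 3.3]; see [Ky] for the Besov case). Let the row index $\lambda$ have level $j$ and the column index $\nu$ have level $k$. Suppose that, for every $M$,
$$|t_{\lambda\nu}|\le K_M\big(1+2^{\min(j,k)}|x_\lambda-x_\nu|\big)^{-M}\times\begin{cases}2^{-M(j-k)},&j\ge k,\\ 2^{-(k-j)(u+n/2)},&j<k.\end{cases}\tag{12}$$
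Then the matrix is bounded on $a^s_{pq}$ for $s>\sigma-u$, with norm $\lesssim K_M$ for some $M$. Our index sets have boundedly many indices per dyadic cube, so they reduce to the cited setting by a finite splitting.

**Pairing of bumps.** If $g$ and $g'$ are $L^2$-normalized bumps at $(j,x)$ and $(k,x')$ with $j\le k$, then
$$\int|gg'|\lesssim2^{-(k-j)n/2}\,\omega_{j,x}(x')^{-M}.\tag{13}$$
If the moments of $g'$ of order below $u$ vanish, Taylor expansion of $g$ gives this bound for $|\int gg'|$ with an extra factor $2^{-u(k-j)}$. It suffices that the moments vanish for all large $k$, since otherwise $k-j$ is bounded.

### Synthesis

Let $(g_\lambda)$ be localized, with vanishing moments of order below $u$ at all large levels. We allow $u=0$. Then
$$\Big\|\sum c_\lambda g_\lambda\Big\|_{A^s_{pq}(\mathbb R^n)}\lesssim\|c\|_{a^s_{pq}}\qquad(s>\sigma-u).\tag{14}$$

To prove this, note that $\#\Lambda_j\lesssim2^{jn}$ implies
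$$2^{-jn/2}\sum_{\lambda\in\Lambda_j}|c_\lambda|\lesssim2^{-j(s-\sigma)}\|c\|_{a^s_{pq}}.$$
So the series converges absolutely against every Schwartz function. It converges in $L^1$ if $s>\sigma$. Its Meyer coefficients are obtained from $c$ by the matrix $(\int g_\lambda w_\nu)$, with rows indexed by $\nu$. This matrix satisfies (12) by the pairing estimates, which proves (14).

Consequently $\Sigma c=\sum c_\lambda\psi_\lambda$ is bounded from $a^s_{pq}$ to $A^s_{pq}(\mathbb R^n)$. This holds for $s>\sigma$ in the orthogonal case, and for all $s$ in the biorthogonal case by Lemma 13.

### Proof of Theorems 1 and 2

Let $f=F|_\Omega$ with $F\in A^s_{pq}(\mathbb R^n)$, in the parameter range of the theorem.

In the orthogonal case $f\in L^1(\Omega)$, so its coefficients are defined. In the biorthogonal case put $\langle f,\tilde\psi_\lambda\rangle=\langle F,\tilde\psi_\lambda\rangle$. This does not depend on $F$. Indeed, $\tilde\psi_\lambda$ vanishes to infinite order on $\partial\Omega$, so the functions $\chi_k\tilde\psi_\lambda\in C_c^\infty(\Omega)$ converge to it in $\mathcal S$.

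In both cases the coefficient sequence $\mathcal Cf$ is obtained from the Meyer coefficients of $F$ by the matrix
$$t_{\lambda\nu}=\int_\Omega w_\nu\,\tilde\psi_\lambda.$$
For $j\ge k$, the geometric mean of (11) and (13) gives (12). For $j<k$, estimate (13) gives (12) with $u=0$. In the biorthogonal case the integral may be taken over $\mathbb R^n$, so the vanishing moments of $w_\nu$ give (12) for every $u$. Taking the infimum over $F$ shows that $\mathcal C:A^s_{pq}(\Omega)\to a^s_{pq}$ is bounded in the stated ranges.

Biorthogonality and the convergence established above give $\mathcal C(\Sigma c|_\Omega)=c$.

It remains to prove $(\Sigma\mathcal Cf)|_\Omega=f$. If $F\in\mathcal S$, the difference of the two sides lies in $L^2(\Omega)$ and has zero coefficients. It therefore vanishes by Lemma 8. By density, the identity holds on every $B^{s'}_{11}(\Omega)$, where $s'>0$ in the orthogonal case. Since $\Omega$ is bounded, $A^s_{pq}(\Omega)\subset B^{s'}_{11}(\Omega)$ for $s'<s-\sigma$. This covers all the spaces in question.

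Thus $\mathcal C$ is an isomorphism with the stated inverse, and $\Sigma\mathcal C$ is a bounded extension operator. ∎

### Proof of Theorem 3

In case (a), use the system of Theorem 1 and increase $u$ so that $u>\sigma-s$ for each given space. In case (b), use the system of Theorem 2.

With $\theta$ as in Lemma 13 and $\tau\ge1$, put
$$r_\lambda=\big(1-\theta(2^j(\cdot-x_\lambda)/\tau)\big)\psi_\lambda\qquad(\lambda\in\Lambda_j).$$
The system $(\tau r_\lambda)$ is localized, uniformly in $\tau$.

By (I), $\Omega\cap B(x_\lambda,2^{-j})$ contains a ball of radius $c2^{-j}$. Choose $e_\lambda$ supported in this ball with the same moments of order below $u$ as $r_\lambda$. Here moments are taken over $\mathbb R^n$ in case (a), and over $\Omega$ in case (b). We take $e_\lambda$ to be a linear combination of rescaled copies of finitely many fixed test functions dual to the monomials. Then $(\tau e_\lambda)$ is also localized, uniformly in $\tau$.

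Set $\Phi_\lambda=\psi_\lambda-r_\lambda+e_\lambda$. It has the required support. Apply (14) to $\tau(e_\lambda-r_\lambda)$, using no moment condition in case (b). This gives
$$\Big\|\sum c_\lambda(\Phi_\lambda-\psi_\lambda)\Big\|_{A^s_{pq}(\Omega)}\le C\tau^{-1}\|c\|_{a^s_{pq}}.$$
For large $\tau$, a Neumann series shows that $c\mapsto\sum c_\lambda\Phi_\lambda|_\Omega$ is an isomorphism for each given space.

In case (b), $\Phi_\lambda$ and $\psi_\lambda$ have the same moments over $\Omega$ of order below $u$. These are $O(2^{-Mj})$ by (11), applied to bumps of level $0$. Taylor expansion of $\varphi$ at $x_\lambda$ now gives (1). ∎

## 7. Two consequences

**Corollary 14.** Under (I) and (E), there is a one-parameter group of operators $(U_t)_{t\in\mathbb R}$ such that $U_t$ is an isomorphism $A^s_{pq}(\Omega)\to A^{s-t}_{pq}(\Omega)$ for all parameters. Under (I) alone, there is a positive self-adjoint operator $U$ on $L^2(\Omega)$ with $\operatorname{Dom}(U^s)=H^s(\Omega)$, with equivalent norms, for all $s\ge0$.

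*Proof.* Define $U_t\psi_\lambda=2^{jt}\psi_\lambda$ for $\lambda\in\Lambda_j$, using Theorem 1. Define $U\psi_\lambda=2^j\psi_\lambda$ using Theorem 2. ∎

So the Sobolev spaces of all orders form a single Hilbert scale after equivalent renorming. Renorming is necessary: the usual $L^2$ and $H^1$ norms would force $U^2$ to be $I-\Delta$ with Neumann conditions (compare Neubauer [Ne]).

**Corollary 15.** If $\Omega$ is a bounded Lipschitz domain, the basis of Theorem 2, ordered by level, is a Schauder basis of $C^k(\overline\Omega)$ and of $W^{k,1}(\Omega)$ for all $k\ge1$ simultaneously.

*Proof.* Take $p=\infty$ or $p=1$, respectively, and let $f$ have norm one. Extend $f$ boundedly to $\mathbb R^n$. A smooth frequency cutoff at $2^t$ splits the extension as $g+h$, with
$$\|g\|_{L^p}\lesssim2^{-tk},\qquad\|h\|_{W^{k,p}}\lesssim1,\qquad\|h\|_{B^{k+1}_{p\infty}}\lesssim2^t.$$
Consider a partial sum ending within level $t$. For $g$, the included terms of level $m\le t$ have $W^{k,p}$ norm $\lesssim2^{(m-t)k}$. For $h$, the omitted terms of level $m\ge t$ have norm $\lesssim2^{t-m}$ by Theorem 2. Hence the partial sum operators are uniformly bounded. By Theorem 2 they converge on the dense set of smooth functions. ∎
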